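# The degrees of freedom of the lasso under arbitrary data-driven tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zou, Hastie and Tibshirani proved that the number of nonzero lasso coefficients is an unbiased estimate of the degrees of freedom when the penalty is fixed in advance. We prove a version that holds simultaneously for all penalties, and hence for every data-driven choice of penalty. No assumption is made on the design or the mean. With $p$ predictors, risk $O(p)$ and polynomially bounded signal, the worst-case bias caused by tuning has order exactly $\sqrt{p\log p}$. We also prove exponential concentration of the estimate uniformly along the path, and an oracle inequality with leading constant one for the lasso tuned by $C_p$ over the entire path.

## 1. Introduction

Let $X\in\mathbb R^{n\times p}$ and $\mu\in\mathbb R^n$ be arbitrary, and let $y=\mu+z$ with $z\sim N(0,I_n)$. A general noise level is handled by rescaling. For $\lambda\ge0$, let $\hat\beta_\lambda$ minimize $\frac12\|y-X\beta\|^2+\lambda\|\beta\|_1$. Put
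$$f_\lambda(y)=X\hat\beta_\lambda,\qquad D_\lambda=\operatorname{rank}X_{\operatorname{supp}\hat\beta_\lambda},\qquad \rho_\lambda=\|f_\lambda(y)-\mu\|.$$
If $X$ has full column rank, $D_\lambda$ is the number of nonzero coefficients. If the minimizer is not unique, our results hold for every choice of it.

A *tuning rule* is any random variable $\hat\lambda\ge0$. It may depend on $y$ and on external randomness. Its degrees of freedom are
$$\mathrm{df}(\hat\lambda)=\sum_i\operatorname{cov}\big(f_{\hat\lambda}(y)_i,\,y_i\big)=E\langle z,f_{\hat\lambda}(y)-\mu\rangle .$$

### Previous results

**Fixed penalty.** Zou, Hastie and Tibshirani [1] proved $\mathrm{df}(\lambda)=ED_\lambda$ for deterministic $\lambda$ and $X$ of full column rank. They also proved consistency for fixed $p$. Tibshirani and Taylor [2] and Dossal et al. [3] removed the rank condition from the identity. Bellec and Zhang [4] computed the variance of $\langle z,f_\lambda-\mu\rangle-D_\lambda$, which equals $E(\rho_\lambda^2+D_\lambda)$. They also bounded the variance of the selected model size by $2n$ and by a constant times $\mathrm{df}(\lambda)\log(ep/\mathrm{df}(\lambda))$.

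**Data-driven penalty.** The use proposed in [1] is to minimize
$$C_p(\lambda)=\|y-f_\lambda(y)\|^2+2D_\lambda$$
over the whole path. The unbiasedness theorem does not apply to the selected penalty. Tibshirani and Rosset [5] call the resulting bias the *excess degrees of freedom*.

Uniform control in $\lambda$ is known for special designs. Examples are orthogonal designs [6], and i.i.d. Gaussian designs with $n\asymp p$ and $\lambda$ in a compact interval [7]. For general designs, [4] gives an oracle inequality for selection among finitely many fixed candidates, with a remainder that grows as a power of their number. Barnhard [8] treats continuous families of estimators, under differentiability conditions that the lasso does not satisfy.

The obstacle for general $X$ is that $D_\lambda$ is neither continuous nor monotone in $\lambda$, and the path can have $(3^p+1)/2$ segments [9]. To my knowledge, no bound uniform over the path was known for general designs.

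### New results

The letters $C,c$ denote positive absolute constants. Define
$$\Delta(k)=k\log(ep/k)\quad(0<k\le p),\qquad \Delta(0)=0,$$
$$\ell_0=\log(ep)+\log\log(e+\|\mu\|),\qquad W_\lambda=\langle z,f_\lambda(y)-\mu\rangle-D_\lambda .$$
The main theorem of [1] says that $EW_\lambda=0$ for each fixed $\lambda$.

**Theorem 1 (degrees of freedom under arbitrary tuning).**

(a) For every $\ell\ge\ell_0$, with probability at least $1-e^{-\ell}$,
$$|W_\lambda|\le C\sqrt{\ell\,\big(\rho_\lambda^2+\Delta(D_\lambda)+\ell\big)}\qquad\text{for all }\lambda\ge0 .$$

(b) For every tuning rule,
$$\big|\mathrm{df}(\hat\lambda)-ED_{\hat\lambda}\big|\le C\sqrt{\ell_0\,\big(E\rho_{\hat\lambda}^2+\Delta(ED_{\hat\lambda})+\ell_0\big)} .$$

Part (b) covers $C_p$, BIC, cross-validation and stopping the path at any step. A risk term is unavoidable. For example, take $n=p=1$ and $X=1$, with $\hat\lambda=0$ if $z>0$ and $\hat\lambda=|y|$ otherwise. The bias is then $\mu/\sqrt{2\pi}$ and the risk is $(1+\mu^2)/2$.

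**Theorem 2 (uniform consistency).** For every $\ell\ge\log(ep)+\log(1+\|\mu\|)$, with probability at least $1-e^{-\ell}$,
$$|D_\lambda-\mathrm{df}(\lambda)|\le C\Big(\sqrt{\ell\,\Delta(\mathrm{df}(\lambda))}+\ell\log(ep)\Big)\qquad\text{for all }\lambda\ge0 .$$

**Theorem 3 ($C_p$ finds the best point on the path).** For every $\ell\ge\ell_0$, with probability at least $1-2e^{-\ell}$, all $\lambda,\lambda'\ge0$ with $C_p(\lambda')\le C_p(\lambda)$ satisfy $\rho_{\lambda'}\le\rho_\lambda+C\log(ep)\sqrt\ell$. In particular, any minimizer $\hat\lambda$ of $C_p$ satisfies
$$\|f_{\hat\lambda}(y)-\mu\|\le\inf_{\lambda\ge0}\|f_\lambda(y)-\mu\|+C\log(ep)\sqrt\ell .$$

Thus the procedure of [1] is asymptotically loss-efficient for every sequence of designs, once the best squared loss is of larger order than $\ell_0\log^2(ep)$.

**Theorem 4 (sharpness).** For every sufficiently large $p$, there are an invertible $X\in\mathbb R^{p\times p}$, a mean with $\|\mu\|=p^4$, and a rule $\hat\lambda(y)\in[1,2]$ with $E\rho_{\hat\lambda}^2\le2p$, such that
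$$\big|\mathrm{df}(\hat\lambda)-ED_{\hat\lambda}\big|\ge c\sqrt{p\log p},\qquad E\sup_\lambda|D_\lambda-\mathrm{df}(\lambda)|\ge c\sqrt{p\log p}.$$

In this regime, Theorems 1 and 2 bound both quantities by $C\sqrt{p\log p}$. Their worst-case order is therefore exact, including the logarithm. The design in Theorem 4 is not column-normalized. We do not claim that the logarithmic power in Theorem 3 is optimal.

**Method.** We chain over smoothings of $f_\lambda$ at scales $\delta,\delta^2,\delta^4,\dots$. Smoothing changes the Jacobian appreciably only in directions in which the linearity cell of $f_\lambda$ is thin around $y$. A single determinant bounds the number of such directions at all scales at once.

## 2. Preliminaries

We write $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms.

The function $\Delta$ is increasing, concave and subadditive, with $k\le\Delta(k)\le p$. For integers $k$ we have $\Delta(k)\le k\log(ep)$. The tangent line at $a>0$, and subadditivity, give
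$$\Delta(k)\le a+k\log(p/a),\qquad \Delta(a)\le\Delta(b)+1+|a-b|\log p. \tag{1}$$

We use the following standard facts (see [2, 3]).

- The fit $f_\lambda(y)$ is unique, and some solution has linearly independent active columns.
- The residual $r_\lambda(y)=y-f_\lambda(y)$ is the projection of $y$ onto $\{u:\|X^Tu\|_\infty\le\lambda\}$.
- Consequently $f_\lambda$, $r_\lambda$ and $2f_\lambda-\mathrm{id}$ are 1-Lipschitz and vanish at $0$.

Let $0<\lambda<\lambda'$, with residuals $r,r'$ at the same $y$. Adding the two projection inequalities gives $\langle r'-r,\,r/\lambda-r'/\lambda'\rangle\ge0$. Equivalently, $\|r'-r\|^2\le(\lambda'/\lambda-1)\langle r'-r,r\rangle$. Hence
$$\|r_\lambda\|\le\|r_{\lambda'}\|,\qquad\|f_{\lambda'}-f_\lambda\|\le(\lambda'/\lambda-1)\|r_\lambda\| . \tag{2}$$

**Labels.** A *label* of size $k$ is a pair $\alpha=(B,s)$, where $B$ indexes $k$ linearly independent columns and $s\in\{\pm1\}^B$. There are at most $\binom pk2^k\le e^{2\Delta(k)}$ labels of size $k$. Let $H_B$ be the orthogonal projection onto $\operatorname{span}X_B$, and let $b_\alpha=X_B(X_B^TX_B)^{-1}s$.

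Given any solution, choose a basis $B$ among its active columns, and let $s$ be the corresponding signs. The optimality conditions give $X_B^Tr_\lambda=\lambda s$, so
$$f_\lambda(y)=H_By-\lambda b_\alpha,\qquad|B|=D_\lambda. \tag{3}$$

**Cells.** For $\lambda>0$, the *cell* of $(\lambda,\alpha)$ is the set of $y$ for which $\beta_B=(X_B^TX_B)^{-1}(X_B^Ty-\lambda s)$ satisfies
$$s_j\beta_j\ge0\quad(j\in B),\qquad |x_j^T(y-X_B\beta_B)|\le\lambda\quad(j\notin B).$$
It is defined by at most $2p$ affine inequalities, and $f_\lambda(y)=H_By-\lambda b_\alpha$ on it. For each $\lambda>0$, the cells cover $\mathbb R^n$.

Fix $\lambda>0$. Almost surely, $y$ lies on none of the defining hyperplanes, and distinct affine maps among the $H_By-\lambda b_\alpha$ take distinct values at $y$. So almost surely $\nabla f_\lambda(y)=H_B$ has rank $D_\lambda$.

**Normalization for Theorems 1 and 2.** We may assume $n=\operatorname{rank}X\le p$, by projecting $y$, $\mu$ and $z$ onto the column space of $X$. This preserves $f_\lambda$, $D_\lambda$ and $\mathrm{df}(\lambda)$, and does not increase $\rho_\lambda$ or $\|\mu\|$. It changes $W_\lambda$ by $\langle z,\mu_\perp\rangle$, where $\mu_\perp$ is the discarded part of $\mu$. Since $\|\mu_\perp\|\le\rho_\lambda$, this change is at most $C\sqrt\ell\,\rho_\lambda$ for all $\lambda$, outside probability $e^{-\ell}/2$. If $X=0$, nothing remains to prove.

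We may also increase $\ell$ by an absolute constant. We therefore assume
$$T:=e^\ell\ge A\,p\log(e+\|\mu\|),$$
where $A$ is a large absolute constant. It now suffices to obtain failure probability $O(1/T)$. Put $Y=1+\|\mu\|$.

## 3. Four lemmas

The first lemma gives a net of penalties whose size does not depend on the conditioning of $X$.

**Lemma 1.** For $0<\eta\le1/T$, there are a deterministic set $G\subset(0,\infty)$ with $|G|\le\eta^{-3}$ and a map $\pi:[0,\infty)\to G$ such that
$$\|f_\lambda(y)-f_{\pi\lambda}(y)\|\le\eta\big(2+\|y\|^2/Y^2+\|r_\lambda(y)\|\big)\qquad\text{for all }\lambda,y.$$

*Proof.* Let $\sigma_1,\dots,\sigma_n>0$ be the singular values of $X$, and let $I_i=[\sigma_i\eta/\sqrt p,\ \sigma_iY^2/\eta]$. In each $I_i$, take a geometric grid of ratio $1+\eta$ starting at the left endpoint. For $\lambda\in I_i$, round down to this grid and apply (2).

The complement of $\bigcup I_i$ in $[0,\infty)$ consists of at most $n+1$ intervals. Fix one of them. Let $S$ be spanned by the left singular vectors whose $I_i$ lies to its right. For $\lambda$ in this interval, $\|X^Tr_\lambda\|\le\sqrt p\,\lambda$ gives $\|P_Sr_\lambda\|\le\eta$. Also $\lambda\|\hat\beta_\lambda\|_1\le\|y\|^2/2$ gives $\|P_{S^\perp}f_\lambda\|\le\eta\|y\|^2/(2Y^2)$. (If $\lambda=0$, then $S=\mathbb R^n$.) Thus
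$$\|f_\lambda(y)-P_Sy\|\le\eta\big(1+\|y\|^2/(2Y^2)\big),$$
and any one positive point can represent the whole interval.

Finally, $|G|\le2n+1+(2n/\eta)\log(\sqrt p\,Y^2/\eta^2)\le\eta^{-3}$. ∎

The next lemma is a consequence of the Gaussian change-of-variables formula, in the form associated with Ramer [10].

**Lemma 2.** Let $g:\mathbb R^n\to\mathbb R^n$ be 1-Lipschitz, with symmetric Jacobian almost everywhere. Put
$$W(g)=\langle z,g(y)\rangle-\operatorname{div}g(y),\qquad V(g)=\|g(y)\|^2+\|\nabla g(y)\|_F^2 .$$
Then
$$E\exp\big(tW(g)-t^2V(g)\big)\le1\qquad(|t|\le1/2). \tag{4}$$
For $u\ge1$, outside probability $2Te^{-u}$,
$$V(g)\le4^{\lfloor T\rfloor}\ \Longrightarrow\ |W(g)|\le3\sqrt{uV(g)}+4u . \tag{5}$$

*Proof.* The map $z\mapsto z-tg(\mu+z)$ is a bi-Lipschitz bijection. Changing variables in the Gaussian integral gives
$$E\Big[\det(I-t\nabla g)\exp\big(t\langle z,g\rangle-t^2\|g\|^2/2\big)\Big]=1 .$$
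Since $\log(1-a)\ge-a-a^2$ for $|a|\le1/2$, this implies (4).

By Markov's inequality, outside probability $2Te^{-u}$ we have $|W|\le tV+u/t$ for all $t=2^{-i}$ with $1\le i\le\lfloor T\rfloor$. If $V\le4u$, take $t=1/2$. Otherwise take the dyadic $t\in[\sqrt{u/V},2\sqrt{u/V})$. ∎

The third lemma says that very close fits have close ranks.

**Lemma 3.** Outside probability $T^{-2}$, the following holds for all $L\ge8\ell$. If two lasso solutions at $y$, for any two penalties, have ranks $k\le k'$ and fits at distance at most $e^{-L}$, then
$$k'-k\le2+6\Delta(k)/L,\qquad\Delta(k')\le2\Delta(k)+2\ell .$$

*Proof.* Take labels $\alpha=(B,s)$ and $\alpha'=(B',s')$ of sizes $k,k'$, with $m=k'-k\ge2$. Fix an $(m-1)$-dimensional subspace $S\subset\operatorname{span}X_{B'}$ orthogonal to $\operatorname{span}X_B$ and to $b_{\alpha'}$. For all $\lambda,\lambda'$,
$$P_S\big[(H_{B'}y-\lambda'b_{\alpha'})-(H_By-\lambda b_\alpha)\big]=P_Sy .$$
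We have $P(\|P_Sy\|\le\varepsilon)\le\varepsilon^{m-1}$. By a union bound, outside probability $(p+1)^2T^{-4}\le T^{-2}$, all such pairs satisfy
$$\|P_Sy\|^{m-1}>\exp\big(-2\Delta(k)-2\Delta(k')-4\ell\big).$$

Now apply (3) to the two solutions, and use $\Delta(k')\le\Delta(k)+m\ell$. This gives
$$(m-1)L\le4\Delta(k)+2m\ell+4\ell .$$
Since $\ell\le L/8$, we obtain $m\le2+6\Delta(k)/L$. This bound is trivial for $m\le1$. Substituting it into $\Delta(k')\le\Delta(k)+m\ell$ gives the second claim. ∎

For a Lipschitz map $f$, let $f^\delta(y)$ be its average over the ball of radius $\delta$ about $y$. If $\Theta$ is uniform on the unit sphere, the divergence theorem gives
$$\nabla f^\delta(y)=\frac n\delta\,E_\Theta\big[f(y+\delta\Theta)\Theta^T\big]. \tag{6}$$
The matrix $\nabla f_\lambda^\delta$ is an average of orthogonal projections. It is therefore symmetric, with spectrum in $[0,1]$.

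Fix $\nu>0$ and a label $\alpha=(B,s)$. Write the nonconstant inequalities defining its cell as $d_i(y):=c_i-a_i^Ty\ge0$. Off the hyperplanes $d_i=0$, define
$$M=M_{\nu,\alpha}(y)=I+T^{-4}\sum_i\frac{a_ia_i^T}{d_i(y)^2}.$$
The sum is the matrix of the Dikin ellipsoid, familiar from interior-point methods.

**Lemma 4.**

(a) $E(\det M)^{1/4}\le2$.

(b) Suppose $y$ lies in the cell, with all $d_i(y)>0$. Let $0<\delta\le T^{-8}$, and let $N$ be the number of eigenvalues of $M$ exceeding $1/\delta$. Then
$$\|\nabla f_\nu^\delta(y)-H_B\|_*\le N+1 .$$

*Proof.* (a) By the Cauchy–Binet formula and subadditivity of $x^{1/4}$,
$$(\det M)^{1/4}\le\sum_ST^{-|S|}\big(\det\operatorname{Gram}(a_i:i\in S)\big)^{1/4}\prod_{i\in S}|d_i(y)|^{-1/2}.$$
Only linearly independent families contribute. Order such a family, and let $\theta_i$ be its Gram–Schmidt lengths. Its Gram determinant is $\prod\theta_i^2$.

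Given the preceding $d_j(y)$, the variable $d_i(y)$ is Gaussian with standard deviation $\theta_i$. The conditional expectation of $|d_i|^{-1/2}$ is therefore at most $(1+4/\sqrt{2\pi})\theta_i^{-1/2}\le3\theta_i^{-1/2}$. Hence $E(\det M)^{1/4}\le(1+3/T)^{2p}\le2$.

(b) Write $f=f_\nu$ and $H=H_B$. The matrix $U=2H-I$ is symmetric and orthogonal. Put
$$R(w)=f(y+w)-f(y)-Hw .$$
If $v^TMv\le T^{-4}$, then $|a_i^Tv|\le d_i(y)$ for all $i$, so both points $y\pm v$ lie in the cell. Apply the 1-Lipschitz map $2f-\mathrm{id}$ to $y+w$ and $y\pm v$:
$$\|Uw+2R(w)\mp Uv\|^2\le\|w\mp v\|^2 .$$
Expanding gives $|\langle UR(w),v\rangle|\le\|w\|^2/4$. Maximizing over $v$, we obtain
$$\|M^{-1/2}UR(w)\|\le T^2\|w\|^2/4 .$$

Let $Z=\nabla f^\delta(y)-H$. By (6), $Z=(n/\delta)E_\Theta[R(\delta\Theta)\Theta^T]$, so $\|M^{-1/2}UZ\|_F\le T^3\delta$.

Let $\Pi$ project onto the eigenspaces of $M$ with eigenvalue above $1/\delta$. Since $\|Z\|_{\rm op}\le1$, we have $\|\Pi UZ\|_*\le N$. Moreover,
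$$\|(I-\Pi)UZ\|_*\le\sqrt n\,\delta^{-1/2}\,T^3\delta\le1 .$$
Adding the two bounds proves (b). ∎

## 4. Proof of Theorem 1

For $j\ge0$, put
$$L_j=8\ell\,2^j,\qquad\delta_j=e^{-L_j},\qquad f_\lambda^{(j)}=f_\lambda^{\delta_j}.$$
Let $G_j,\pi_j$ be given by Lemma 1 with $\eta=\delta_j^2$, so that $|G_j|\le e^{6L_j}$. Discard the null sets of Section 2 for the countably many penalties in $\bigcup_jG_j$.

Let $\mathcal E$ be the event on which the following four statements hold.

1. $\|z\|\le T$.
2. The conclusion of Lemma 3 holds.
3. For all $j$, all $\nu\in G_j$, all $k$ and all labels $\alpha$ of size $k$,
$$\tfrac14\log\det M_{\nu,\alpha}(y)\le2\Delta(k)+7L_j .$$
4. For all $j$ and $\nu\in G_j$, implication (5) holds with $u=7L_j$ for the map $g_{j,\nu}$, where
$$g_{0,\nu}=f_\nu-\mu,\qquad g_{j,\nu}=f_\nu^{(j)}-f_\nu^{(j-1)}\quad(j\ge1).$$

Each $g_{j,\nu}$ has symmetric Jacobian with spectrum in $[-1,1]$, so Lemma 2 applies to it. By Markov's inequality and Lemmas 2–4,
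$$P(\mathcal E^c)\le nT^{-2}+T^{-2}+\big(2(p+1)+2T\big)\sum_je^{-L_j}\le1/T .$$
On $\mathcal E$ the premise of (5) always holds, because $V(g_{j,\nu})\le(2\|\mu\|+T)^2+n$ and $\|\mu\|\le e^{T/A}$.

**Proposition 5.** On $\mathcal E$, every $\lambda\ge0$ with $\|r_\lambda(y)\|\le T^2$ satisfies
$$\big|D_\lambda-\operatorname{div}f_\lambda^{(0)}(y)\big|\le C\sqrt{\ell\,(\Delta(D_\lambda)+\ell)} .$$

*Proof.* Write $\nu_j=\pi_j\lambda$ and $A_j=\nabla f_\lambda^{(j)}(y)$. If $\|y'-y\|\le1$, then $\|y'\|\le Y(1+T)$ and $\|r_\lambda(y')\|\le T^2+1$. So Lemma 1 gives
$$\|f_\lambda(y')-f_{\nu_j}(y')\|\le T^3\delta_j^2\le\delta_j . \tag{7}$$
By (6),
$$\|A_i-\nabla f_{\nu_j}^{(i)}(y)\|_*\le nT^3\delta_j^2/\delta_i\le1\qquad(i\le j). \tag{8}$$

Put $\Gamma=\Delta(D_\lambda)+\ell$, and let $J\ge0$ be the least index with $L_J\ge\sqrt\Gamma$. Since $\ell\le\Gamma\le2T$,
$$J\le C\ell,\qquad L_J\le8\sqrt{\ell\Gamma}\le8\Gamma .$$
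Let $\nu=\nu_J$. By (7) and Lemma 3,
$$|D_\lambda-D_\nu|\le2+6\sqrt\Gamma,\qquad\Delta(D_\nu)\le2\Gamma .$$

Choose a cell for $\nu$ containing $y$. Let $H$ be its projection matrix, so that $\operatorname{tr}H=D_\nu$, and let $M$ be its matrix from Lemma 4. Statement 3 gives $\log\det M\le C\Gamma$.

Let $N_j$ count the eigenvalues of $M$ above $e^{L_j}$. Every eigenvalue $\tau$ is at least 1. Since the $L_j$ double, $\sum_{j:L_j<\log\tau}L_j\le2\log\tau$. Summing over the eigenvalues gives the key bound
$$\sum_{j\ge0}L_jN_j\le2\log\det M\le C\Gamma . \tag{9}$$

Lemma 4(b) and (8) give $\|A_j-H\|_*\le N_j+2$ for $j\le J$. By (9), $N_J\le C\sqrt\Gamma$. Therefore
$$|D_\lambda-\operatorname{tr}A_J|\le C\sqrt\Gamma . \tag{10}$$

Now fix $1\le j\le J$ and put $g=g_{j,\nu_j}$. By (8), $\|\nabla g(y)-(A_j-A_{j-1})\|_*\le2$. Since $\|\nabla g\|_{\rm op}\le1$,
$$\|\nabla g(y)\|_F^2\le\|\nabla g(y)\|_*\le N_j+N_{j-1}+6 .$$
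Also $\|g(y)\|\le2\delta_0$, so $|\langle z,g(y)\rangle|\le1$. Statement 4 now yields
$$|\operatorname{tr}(A_j-A_{j-1})|\le C\Big(\sqrt{L_j(N_j+N_{j-1})}+L_j\Big).$$
Sum over $j$, using Cauchy–Schwarz, $L_j=2L_{j-1}$ and (9):
$$|\operatorname{tr}A_J-\operatorname{tr}A_0|\le C\big(\sqrt{J\Gamma}+L_J\big)\le C\sqrt{\ell\Gamma}.$$
Together with (10), this proves the proposition. ∎

**Proof of Theorem 1(a).** Work on $\mathcal E$. Take any $\lambda\ge0$ and put $\nu=\pi_0\lambda$. Statement 4 with $j=0$ gives
$$|W_\nu|\le C\sqrt{\ell(\rho_\nu^2+D_\nu+\ell)} . \tag{11}$$

*Case 1: $\|r_\lambda(y)\|\le3T$.* By (7), $\|f_\lambda(y)-f_\nu(y)\|\le\delta_0$. Hence $\|r_\nu(y)\|\le T^2$, and Lemma 3 gives $\Delta(D_\nu)\le2\Delta(D_\lambda)+2\ell$. Apply Proposition 5 to both $\lambda$ and $\nu$, and use (8) with $i=j=0$:
$$|D_\lambda-D_\nu|\le C\sqrt{\ell(\Delta(D_\lambda)+\ell)} . \tag{12}$$
We also have $|\langle z,f_\lambda-f_\nu\rangle|\le1$ and $\rho_\nu\le\rho_\lambda+1$. The claim follows from (11) and (12).

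*Case 2: $\|r_\lambda(y)\|>3T$.* Then $\rho_\lambda\ge2T\ge p$ and $\|r_\lambda\|\le2\rho_\lambda$. Lemma 1 gives $\|f_\lambda-f_\nu\|\le\rho_\lambda/T$. Hence
$$|W_\lambda-W_\nu|\le\rho_\lambda+p\le2\rho_\lambda,\qquad\rho_\nu\le2\rho_\lambda,\qquad D_\nu\le\rho_\lambda^2 .$$
The claim again follows from (11). ∎

**Proof of Theorem 1(b).** Let $\ell_*$ be the first of $\ell_0,\ell_0+1,\dots$ for which the event of part (a) occurs. Then $P(\ell_*>\ell_0+i)\le e^{-\ell_0-i}$, so $E\ell_*\le\ell_0+1$. The bias equals $EW_{\hat\lambda}$, and
$$|W_{\hat\lambda}|\le C\sqrt{\ell_*}\,\sqrt{\rho_{\hat\lambda}^2+\Delta(D_{\hat\lambda})+\ell_*}\,.$$
Apply Cauchy–Schwarz, and then Jensen's inequality to the concave function $\Delta$. ∎

## 5. Proofs of Theorems 2 and 3

Both proofs use a union bound over supports, as does the variance bound in [4]. Let $P_B$ project onto $\operatorname{span}(X_B,\mu)$, and set
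$$\xi=\max_B\big(\|P_Bz\|-3\sqrt{\Delta(|B|)}-1\big)_+ .$$
We have $E\|P_Bz\|\le\sqrt{\Delta(|B|)}+1$. Gaussian concentration therefore gives
$$P(\xi>t)\le\sum_{k=0}^pe^{\Delta(k)}e^{-2\Delta(k)-t^2/2}\le2e^{-t^2/2}. \tag{13}$$

**Proof of Theorem 2.** First fix $\nu>0$ and $q\ge2$. Write $\|\cdot\|_{L^q}$ for the norm of a random variable, and put
$$D=D_\nu,\qquad a=\|D\|_{L^q},\qquad g=f_\nu-Ef_\nu(y),\qquad F=\langle z,g(y)\rangle .$$
By [1, 2], $EF=\mathrm{df}(\nu)=ED\le a$. Moreover,
$$D-\mathrm{df}(\nu)=(F-EF)-W(g).$$
We bound the two terms separately.

The Gaussian Poincaré inequality gives $E\|g\|^2\le E\|\nabla g\|_F^2=ED$. Since $\|g\|$ is 1-Lipschitz, Gaussian concentration gives $\|V(g)\|_{L^q}\le C(a+q)$. By (4), $Ee^{t|W(g)|-t^2V(g)}\le2$ for $0<t\le1/2$. Hence $\|W(g)\|_{L^q}\le t\|V(g)\|_{L^q}+Cq/t$. Optimizing in $t$,
$$\|W(g)\|_{L^q}\le C(\sqrt{qa}+q).$$

Next, $\nabla F=g+(\nabla f_\nu)z$, so $\|\nabla F\|\le\|g\|+3\sqrt{\Delta(D)}+1+\xi$. The first inequality in (1) gives $\|\Delta(D)\|_{L^q}\le\Delta(a)$. The Maurey–Pisier inequality [11] states that $\|F-EF\|_{L^q}\le C\sqrt q\,\big\|\,\|\nabla F\|\,\big\|_{L^q}$. Combining these bounds with (13),
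$$x:=\|D-\mathrm{df}(\nu)\|_{L^q}\le C\big(\sqrt{q\Delta(a)}+q\big).$$
By (1), $\Delta(a)\le\Delta(\mathrm{df}(\nu))+1+x\log p$. Solving for $x$ gives
$$\|D_\nu-\mathrm{df}(\nu)\|_{L^q}\le C\big(\sqrt{q\,\Delta(\mathrm{df}(\nu))}+q\log(ep)\big).$$

Take $q=49\ell$ and recall that $|G_0|\le e^{48\ell}$. By Markov's inequality, the bound of Theorem 2 holds at every $\nu\in G_0$, outside probability $1/T$.

It remains to pass to all $\lambda$. The hypothesis of Theorem 2 implies $\ell\ge\ell_0$ and $\|\mu\|\le T$. On $\mathcal E$ we thus have $\|r_\lambda\|\le\|y\|\le2T$ for every $\lambda$. So (12) holds for every $\lambda$, with $\nu=\pi_0\lambda$. Lemma 1 also gives
$$|\mathrm{df}(\lambda)-\mathrm{df}(\nu)|\le T^{-16}E\big[\|z\|\big(2+(1+\|z\|)^2+T+\|z\|\big)\big]\le1 .$$
By (1), the quantity $x'=|D_\lambda-\mathrm{df}(\lambda)|$ therefore satisfies
$$x'\le C\Big(\sqrt{\ell\,\Delta(\mathrm{df}(\lambda))}+\ell\log(ep)+\sqrt{\ell\,x'\log p}\Big).$$
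Solving for $x'$ completes the proof. ∎

**Proof of Theorem 3.** With probability at least $1-2e^{-\ell}$, the event of Theorem 1(a) occurs and $\xi\le\sqrt{2(\ell+1)}$. Work on this event. Fix $\lambda$ and abbreviate $\Delta=\Delta(D_\lambda)$.

By (3), $f_\lambda-\mu\in\operatorname{span}(X_B,\mu)$ for some $B$ with $|B|=D_\lambda$. Hence
$$D_\lambda=\langle z,f_\lambda-\mu\rangle-W_\lambda\le C(\rho_\lambda+\sqrt\ell)(\sqrt\Delta+\sqrt\ell).$$
Since $\Delta\le D_\lambda\log(ep)$, it follows that
$$\sqrt\Delta\le C\log(ep)(\rho_\lambda+\sqrt\ell).$$
Indeed, if $\Delta\ge\ell$ we divide by $\sqrt\Delta$, and otherwise the bound is trivial. Substituting into Theorem 1(a),
$$|W_\lambda|\le\kappa(\rho_\lambda+\sqrt\ell)\quad\text{for all }\lambda,\qquad\kappa=C\log(ep)\sqrt\ell .$$

Now $C_p(\lambda)=\rho_\lambda^2-2W_\lambda+\|z\|^2$. So $C_p(\lambda')\le C_p(\lambda)$ implies
$$\rho_{\lambda'}^2-\rho_\lambda^2\le2\kappa(\rho_{\lambda'}+\rho_\lambda+2\sqrt\ell).$$
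If $\rho_{\lambda'}+\rho_\lambda\ge\sqrt\ell$, this gives $\rho_{\lambda'}-\rho_\lambda\le6\kappa$. Otherwise $\rho_{\lambda'}\le\sqrt\ell$. ∎

## 6. Proof of Theorem 4

We build a product of polygons for which the divergence fluctuates independently at about $\log p$ scales of $\lambda$. We then realize it as a limit of lasso problems. Two published results are used.

**Extended formulations** [12, 13]. A regular $N$-gon is an affine image of a polytope with at most $C\log N$ facets.

**Sudakov minoration for signs** (Talagrand [14]). Suppose $v_1,\dots,v_M$ have pairwise Euclidean distances at least $a$, and $\|v_i\|_\infty\le b$. If $\epsilon$ has independent uniform $\pm1$ entries, then
$$E\max_i\langle\epsilon,v_i\rangle\ge c\min\big(a\sqrt{\log M},\ a^2/b\big).$$

### Step 1. One polygon

For large $N$, let $P_N$ be a regular $N$-gon with inradius 1 and centre $(1/2,0)$. It contains the disc of radius $1/2$ about the origin and lies in the disc of radius 2.

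Let $d_N(\lambda,y)$ be $0$, $1$ or $2$ according as the projection $\Pi_{\lambda P_N}y$ is an interior point, a point of an open edge, or a vertex. Almost everywhere, this is the divergence of $y-\Pi_{\lambda P_N}y$.

For $y\sim N(0,I_2)$ and penalties in $[1,2]$, we claim that
$$P\big(d_N(\cdot,y)\text{ is not constant on }[\lambda,\lambda+h]\big)\le3Nh, \tag{14}$$
$$P\big(d_N(\lambda,y)\ne d_N(\lambda',y)\big)\ge c\qquad\text{if }\lambda'-\lambda\ge C/N. \tag{15}$$

The regions defining $d_N$ are bounded by $3N$ lines of the form $a^Ty=\lambda b$, with $\|a\|=1$ and $|b|\le2$. As the penalty runs through $[\lambda,\lambda+h]$, each line meets $y$ with probability at most $h$. This proves (14).

For (15), consider a point at distance $R\in[9,21]$ from the centre of $\lambda P_N$. Let $\phi$ be the angle between its direction from that centre and the nearest edge normal. The point projects to an open edge exactly when $R\sin\phi<\lambda\tan(\pi/N)$. Hence
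$$d_N=2\ \text{ if }\phi\ge\frac{\pi}{2N},\qquad d_N=1\ \text{ if }\phi<\frac{\pi}{21N}.$$

Write $y-(\lambda/2,0)=R(\cos\theta,\sin\theta)$, and restrict to $R\in[10,20]$ and $\theta\in[\pi/3,2\pi/3]$. The density of $(R,\theta)$ is bounded below there. For a fixed positive fraction of these $\theta$, we have $d_N(\lambda,y)=2$ for all such $R$.

Put $s=(\lambda'-\lambda)/2$. The polar angle $\theta'$ of $y-(\lambda'/2,0)$ satisfies
$$\cot\theta'=\cot\theta-\frac{s}{R\sin\theta}.$$
So $\theta'$ is monotone in $R$, with $cs\le|\partial\theta'/\partial R|\le Cs$. If $sN$ exceeds a large constant, $\theta'$ traverses at least two periods of length $2\pi/N$. It is then within $\pi/(21N)$ of an edge normal for a fixed positive fraction of the values of $R$. This proves (15).

### Step 2. Many scales

Let $m$ be large. Put $J=\lfloor(\log_2m)/12\rfloor$, and for $1\le j\le J$ put
$$t_j=8^j\lceil\log_2m\rceil,\qquad N_j=2^{3t_j},\qquad n_j=\lfloor m/(Jt_j)\rfloor .$$
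For large $m$, we have $t_j\le m^{1/3}$ and $n_j\ge m^{2/3}$. Let
$$\mathcal P=\prod_{j=1}^J(P_{N_j})^{n_j}\subset\mathbb R^d,\qquad d=2\sum_jn_j\le m .$$
Let $d_{\mathcal P}(\lambda,y)$ be the sum of the polygon functions over all the factors. Define grids by
$$O_j=\{i\,4^{-t_j}:0\le i<2^{t_j}\},\qquad\Lambda_0=\{1\},\qquad\Lambda_j=\Lambda_{j-1}+O_j .$$
Then $|\Lambda_j|\le4^{t_j}$, and $\Lambda:=\Lambda_J\subset[1,1+2m^{-8}]$. We claim that for $y\sim N(0,I_d)$,
$$E\max_{\lambda\in\Lambda}d_{\mathcal P}(\lambda,y)-E\min_{\lambda\in\Lambda}d_{\mathcal P}(\lambda,y)\ge c\sqrt{m\log m}. \tag{16}$$

Take an independent copy $y'$ of $y$. For the $i$-th factor at level $j$, let
$$\zeta_{ji}(\lambda)=d_{N_j}(\lambda,y_{ji})-d_{N_j}(\lambda,y'_{ji}),\qquad S_j=\sum_{i=1}^{n_j}\zeta_{ji}.$$
The processes $\zeta_{ji}$ are independent, symmetric, integer-valued and bounded by 2.

Fix $\lambda\in\Lambda_{j-1}$. At any two distinct points of $\lambda+O_j$, the values of $\zeta_{ji}$ differ with probability at least $c$. This follows from (15) and the independent event $\|y'_{ji}\|<1/2$, on which the second term of $\zeta_{ji}$ vanishes.

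By a Chernoff bound, with probability at least $1-4^{t_j}e^{-cn_j}\ge1/2$, the $2^{t_j}$ vectors $(\zeta_{ji}(\lambda+o))_{i\le n_j}$, $o\in O_j$, are pairwise $c\sqrt{n_j}$-separated. By symmetry, we may multiply the $\zeta_{ji}$ by independent signs. The expected maximum over these signs is always nonnegative. Applying Sudakov minoration on the separation event gives
$$E\max_{o\in O_j}S_j(\lambda+o)\ge c\sqrt{n_jt_j}\ge c'\sqrt{m/J}.$$

Set $\lambda_0=1$, and let $\lambda_j$ be the smallest maximizer of $S_j$ on $\lambda_{j-1}+O_j$. Since $\lambda_{j-1}$ is independent of level $j$, we have $ES_j(\lambda_j)\ge c\sqrt{m/J}$.

Later steps rarely affect level $j$. Indeed $0\le\lambda_J-\lambda_j\le2^{1-8t_j}$, so (14) and a union bound over $\Lambda_j$ give
$$P\big(S_j(\lambda_J)\ne S_j(\lambda_j)\big)\le2n_j\cdot4^{t_j}\cdot3N_j\cdot2^{1-8t_j}\le12m^{-23}.$$
Therefore
$$E\big[d_{\mathcal P}(\lambda_J,y)-d_{\mathcal P}(\lambda_J,y')\big]=\sum_jES_j(\lambda_J)\ge c\sqrt{mJ}-o(1).$$
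This implies (16).

### Step 3. Realization by a lasso

The device of flattening a polytope onto a complicated shadow appears in lower bounds for regularization paths [15].

Taking products of extended formulations, $\mathcal P$ is an affine image of a polytope $Q$ with $q\le C\sum_jn_jt_j\le C_1m$ facets. Choose $m=\lfloor(p-1)/C_1\rfloor$, so that $q+1\le p$. After an affine change of coordinates, $Q$ is full-dimensional in $\mathbb R^d\times\mathbb R^k$ and $\mathcal P$ is its coordinate projection. Necessarily $d+k+1\le q$.

*Positioning $Q$.* The centroid $g$ of $Q$ satisfies the classical inclusion $g-Q\subset(d+k)(Q-g)$. Since $-\mathcal P\subset4\mathcal P$, there is $v\in Q$ such that $o=(g+4v)/5$ projects to $0$. By convexity, $o+(Q-g)/5\subset Q$. Translate $o$ to the origin, which leaves $\mathcal P$ unchanged. Then $0$ is interior to $Q$, and
$$-Q\subset Q-Q\subset q(Q-g)\subset\gamma Q,\qquad\gamma=5q .$$

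*Symmetrizing.* Write $Q=\{v:a_i^Tv\le1,\ i\le q\}$, and define
$$K=\{(v,t):|t|\le1,\ \ |a_i^Tv+\gamma t|\le1+\gamma\ \text{ for } i\le q\}.$$
The slice of $K$ at $t=1$ equals $Q$. Its slice at any $t\in[-1,1]$ lies in $(1+\gamma(1-t))Q$.

*Flattening.* Let $K_\varepsilon$ be obtained from $K$ by multiplying the $k$ auxiliary coordinates by $\varepsilon$. For $\varepsilon>0$, it has the form $\{u:\|X_\varepsilon^Tu\|_\infty\le1\}$, where $X_\varepsilon$ has $q+1$ columns. As $\varepsilon\to0$, $K_\varepsilon\to K_0$ in the Hausdorff metric. The lasso fits therefore converge pointwise to
$$\varphi_\lambda(y)=y-\Pi_{\lambda K_0}y .$$

Write $y=(y_1,y_2,y_3)\in\mathbb R^d\times\mathbb R^k\times\mathbb R$, and consider the open set $\Omega=\{y_3>2+\gamma\|y_1\|^2\}$. For $y\in\Omega$ and $\lambda\in[1,2]$, we claim that
$$\Pi_{\lambda K_0}y=(u_*,0,\lambda),\qquad u_*=\Pi_{\lambda\mathcal P}\,y_1. \tag{17}$$
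To check this, put $h=\langle y_1-u_*,u_*\rangle$. Then $h=\max_{u\in\lambda\mathcal P}\langle y_1-u_*,u\rangle$ and $h\le\|y_1\|^2$. For every $(u,0,\lambda t)\in\lambda K_0$,
$$\langle y_1-u_*,u-u_*\rangle+(y_3-\lambda)\lambda(t-1)\le(1-t)\big(\gamma h-\lambda(y_3-\lambda)\big)\le0 .$$
This is the projection inequality, so (17) holds. Consequently,
$$\operatorname{div}\varphi_\lambda(y)=d_{\mathcal P}(\lambda,y_1)+k+1\qquad\text{a.e. on }\Omega. \tag{18}$$

*Making the design invertible.* Pad $X_\varepsilon$ with zero rows and columns to size $p\times p$, and extend $\varphi_\lambda$ by zero in the new coordinates. Take $\mu$ to have $y_3$-coordinate $p^4$ and all other coordinates zero. By Markov's inequality, $P(y\notin\Omega)=O(p^{-2})$.

For $\lambda>0$, the lasso fit is continuous in $X$. Indeed, solutions are bounded in $\ell_1$ norm by $\|y\|^2/(2\lambda)$, their limits are solutions, and the fit is unique. All fits are 1-Lipschitz in $y$, so pointwise convergence is locally uniform. Invertible matrices are dense. A diagonal argument thus gives invertible matrices $X_i$ whose fits $f_\lambda^{X_i}$ converge to $\varphi_\lambda$ locally uniformly, for every $\lambda$ in the finite set $\Lambda$.

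*Convergence of ranks.* Fix $\lambda\in\Lambda$. The map $f_\lambda^{X_i}$ has at most $3^p$ affine pieces, and $\varphi_\lambda$ has finitely many. All their linear parts are orthogonal projections.

If two such pieces have different ranks, some unit vector $u$ lies in the range of one linear part and in the kernel of the other. The $u$-component of their difference is then $\pm\langle u,y\rangle$ plus a constant. So the two pieces are within $\eta$ of each other at $y$ with probability at most $\eta$. It follows that
$$P\big(D_\lambda^{X_i}\ne\operatorname{div}\varphi_\lambda(y)\big)\le P\big(\|f_\lambda^{X_i}(y)-\varphi_\lambda(y)\|>\eta\big)+C'\eta,$$
where $C'$ does not depend on $i$ or $\eta$. The left side therefore tends to zero.

### Step 4. Conclusion

Take $X=X_i$ with $i$ sufficiently large. By (16), (18) and the convergence of ranks,
$$E\max_{\lambda\in\Lambda}D_\lambda-E\min_{\lambda\in\Lambda}D_\lambda\ge c\sqrt{p\log p}. \tag{19}$$

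By (17) at $y=\mu$, we may also assume $\|r_\lambda(\mu)\|\le3$ for all $\lambda\in\Lambda$. Then $\rho_\lambda\le\|z\|+3$ on $\Lambda$. So every $\Lambda$-valued rule has risk at most $2p$.

By (2), every $\Lambda$-valued rule, including each constant one, satisfies
$$|\mathrm{df}(\hat\lambda)-\mathrm{df}(1)|\le2m^{-8}\,E\big[\|z\|\,\|y\|\big]=o(1).$$
Let $\hat\lambda_+$ and $\hat\lambda_-$ maximize and minimize $D_\lambda$ over $\Lambda$. Their degrees of freedom differ by $o(1)$, while (19) gives $ED_{\hat\lambda_+}-ED_{\hat\lambda_-}\ge c\sqrt{p\log p}$. At least one of the two rules therefore has bias at least $c'\sqrt{p\log p}$ in absolute value.

Finally, $\mathrm{df}(\lambda)$ is constant on $\Lambda$ up to $o(1)$. So (19) also gives $E\max_{\lambda\in\Lambda}|D_\lambda-\mathrm{df}(\lambda)|\ge c'\sqrt{p\log p}$. ∎
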